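\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\BRev}{\mathrm{BRev}}
\newcommand{\Buy}[1]{\mathrm{Buy}^{#1}\mathrm{Rev}}
\newcommand{\Lot}{\mathrm{Lot}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\Gadd}{\Gamma_{\mathrm{add}}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\begin{document}

\title{$O(\sqrt n)$ Tickets Suffice:\\ Tight Bounds for Buy-$k$ Mechanisms versus Bundling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A buy-$k$ mechanism for $n$ items must remain incentive-compatible when the buyer can combine up to $k$ menu options. Assadi, Kher, Li and Schvartzman showed that for $k=n$ and arbitrarily correlated values, such a mechanism earns at most $O(n^2)$ times the revenue of bundling from an additive buyer, and at most $O(n^2 2^n)$ times that revenue from a monotone buyer. They left open whether the gap is even finite for $1<k<n$.

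We prove that the worst-case gap is $\Theta(n)$, for additive and for monotone valuations, as soon as $k\ge\min\{n,25\sqrt n\}$. The threshold has the optimal order, since the gap is superpolynomial when $k=o(\sqrt n)$.

We also show that the gap is finite for every $k\ge2$. Up to polynomial factors, it equals the length of the longest sequence of subsets of $[n]$ in which no set is covered by $k$ earlier ones. In particular, it is $2^{\Theta(n)}$ for each fixed $k\ge2$.
\end{abstract}

\section{Introduction}

How many purchases must a buyer be allowed before simple pricing becomes competitive? For one item the question does not arise, because a posted price is optimal~\cite{Myerson}. For two or more items with correlated values, a seller who can limit the buyer to one menu option may earn infinitely more than any price for the grand bundle~\cite{BCKW,HN19}. If purchases are unlimited, the advantage over item pricing is only logarithmic~\cite{BCKW,CTT}.

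Assadi, Kher, Li and Schvartzman~\cite{AKLS} introduced \emph{buy-$k$ mechanisms} to study the range between these extremes. The buyer may combine up to $k$ options, or \emph{tickets}, and the seller must make a single option the buyer's best choice. Write $\Buy{k}(\D)$ for the optimal revenue of such a mechanism on a distribution $\D$ over valuations for $n$ items, and $\BRev(\D)$ for the revenue of the best price for the grand bundle. The following example shows what a seller can do when tickets are scarce.

\begin{example}
Let $n=r^2$ with $r\ge3$ prime, and identify the items with $\mathbb{F}_r^2$. List the $r^3$ graphs of polynomials of degree at most two, and offer the $i$-th graph at price $2^i$. With probability $2^{-i}$, the buyer has value $2^i$ for sets that contain the $i$-th graph and value zero for all other sets. With the remaining probability the buyer values nothing. Two graphs share at most two points, so a buyer with fewer than $r/2$ tickets cannot assemble the desired graph from cheaper ones. The seller earns $n^{3/2}$, while no bundle price earns more than $2$.
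\end{example}

Let $\Gamma(n,k)$ be the supremum of $\Buy{k}(\D)/\BRev(\D)$ over distributions of monotone valuations, and let $\Gadd(n,k)$ be the supremum over distributions of additive valuations. The results of~\cite{AKLS} are
\[
\Omega(n)\le \Gadd(n,n)\le O(n^2),\qquad \Gamma(n,n)\le O(n^22^n),
\]
and a lower bound of $\exp(\Omega(n^{\varepsilon}))/(2n^2)$ for $k\le n^{1/2-\varepsilon}$. We know of no later improvement, and of no finite upper bound for any $1<k<n$. This leaves the following question, whose parts are raised in~\cite{AKLS}.

\begin{question}\label{q:main}
For which $k$ is the revenue gap finite, for which $k$ is it polynomial in $n$, and what is its order when $k=n$?
\end{question}

\subsection{Our Contributions}

Our main result improves the upper bound of~\cite{AKLS} in three respects. The factor is linear, the number of tickets is $O(\sqrt n)$, and the valuations need only be monotone.

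\begin{theorem}\label{thm:main}
Let $k\ge\min\{n,25\sqrt n\}$. For every distribution $\D$ of monotone valuations over $n$ items,
\[
\Buy{k}(\D)\le 200\,n\cdot\BRev(\D).
\]
If $k\ge n$, the constant $200$ can be replaced by $12$.
\end{theorem}

Our second result covers every $k\ge2$. Call a sequence $A_1,\dots,A_N$ of nonempty subsets of $[n]$ \emph{$k$-cover-free} if no $A_i$ is contained in the union of at most $k$ earlier sets. Let $F(n,k)$ be the maximum length of such a sequence. Note that $n\le F(n,k)<2^n$.

\begin{theorem}\label{thm:all}
For all $n,k\ge2$,
\[
F(n,k)\le\Gamma(n,k)\le 8F(n,k)+O(n^2\log n)
\qquad\text{and}\qquad
\frac{F(n,k)}{n}\le\Gadd(n,k)\le\Gamma(n,k).
\]
\end{theorem}

Thus two tickets make the gap finite for any number of items, whereas one ticket fails to do so for two items~\cite{HN19}. The lower bounds in Theorem~\ref{thm:all} use the construction of~\cite{AKLS}, and the upper bound is new. Together with estimates for $F$, the two theorems answer Question~\ref{q:main}.

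\begin{corollary}\label{cor:main}
Let $n\ge2$. The following statements hold for both $\Gamma(n,k)$ and $\Gadd(n,k)$.
\begin{enumerate}
\item[(a)] If $k\ge\min\{n,25\sqrt n\}$, the gap is $\Theta(n)$.
\item[(b)] If $2\le k\le25\sqrt n$, the gap lies between $\frac1n\exp(\Omega(n/k^2))$ and $\exp(O(n\log k/k^2))$. In particular, it is $2^{\Theta(n)}$ for each fixed $k\ge2$.
\item[(c)] For $k=k(n)\ge2$, the gap is bounded by a polynomial in $n$ if and only if $k=\Omega(\sqrt n)$.
\end{enumerate}
\end{corollary}

So the factor and the number of tickets in Theorem~\ref{thm:main} are both optimal up to constants, already for additive buyers.

\textbf{Our Techniques.} As in~\cite{HN19,PSW,AKLS}, we group buyers by their payment and keep one representative from each group. The reduction in~\cite{AKLS} loses a factor of $k$ because it separates consecutive price scales by a factor of $2k$. We use only deviations that buy each cheaper option at most twice. The cost of such a deviation is a geometric series, so a constant separation is enough. With a coupling argument, this already gives the bound $12n$ for $k\ge n$.

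The main work is in reaching $O(\sqrt n)$ tickets. We look for $O(\sqrt n)$ cheaper options that match the buyer's allocation on all but $O(\sqrt n)$ items, and then spend one ticket on each remaining item. Buying each of the first options twice means that probabilities need to be matched only on a logarithmic scale. A sampling lemma (Lemma~\ref{lem:sample}) shows that few representatives fail to admit such a match.

Theorem~\ref{thm:all} uses a different deviation, in which the buyer keeps the assigned option and \emph{adds} a cheap one. If this is unprofitable, then items that are cheaply available, and are allocated with probability bounded away from $0$ and $1$, contribute almost nothing to the buyer's value. What remains is a covering problem for sets.

\subsection{Related Work}

Buy-many mechanisms originate with Briest, Chawla, Kleinberg and Weinberg~\cite{BCKW}. Chawla, Teng and Tzamos~\cite{CTT} proved that item pricing approximates them within $O(\log n)$ for arbitrary valuations. As noted in~\cite{AKLS}, this yields a factor of $O(n\log n)$ for bundling. A buy-many mechanism is buy-$n$, so Theorem~\ref{thm:main} also lowers that factor to $O(n)$ in the model studied here, which includes all mechanisms for an additive buyer. The lower bound of $n$ goes back to Hart and Nisan~\cite{HN17}.

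Cover-free families, in which no set is covered by any $k$ others, were introduced by Kautz and Singleton~\cite{KS}. Their maximum size lies between $\exp(\Omega(n/k^2))$ and $\exp(O(n\log k/k^2))$ in the range of Corollary~\ref{cor:main}(b)~\cite{DR,EFF,Ruszinko,Furedi}, and closing the factor $\log k$ is a long-standing problem. Our estimates for $F$ adapt these classical arguments to sequences.

The sampling lemma draws on two lines of work. Its conclusion resembles the existence of small committees that few voters would trade for another candidate~\cite{JMW,CLRVW}, with items as voters and menu options as candidates. We cannot apply those theorems directly, because our committee must consist of options \emph{cheaper} than its challenger. To enforce this we choose a random window at a random dyadic scale. This idea is due to Drucker~\cite{Drucker}, and it also underlies the local repetition lemma~\cite{FKT} and selective prediction~\cite{QV}. We use it with a potential suited to events of small probability.

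\textbf{Organization.} Section~\ref{sec:prelim} gives the model and the basic inequalities. Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Section~\ref{sec:few} proves Theorem~\ref{thm:all} and Corollary~\ref{cor:main}. Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries and Notation}\label{sec:prelim}

We work in the model of~\cite{AKLS}. There is one buyer, whose valuation $x:2^{[n]}\to\mathbb{R}_{\ge0}$ is monotone and has $x(\emptyset)=0$. An allocation $q\in[0,1]^n$ awards each item $j$ independently with probability $q_j$, so its value is
\[
x(q)=\sum_{S\subseteq[n]}x(S)\prod_{j\in S}q_j\prod_{j\notin S}(1-q_j).
\]
This function is multilinear, and $\partial_jx$ denotes its $j$-th partial derivative. We identify a set with its indicator vector. For an additive buyer only the marginals of a lottery matter, so independence is no restriction in that case. Buying a multiset $\Lambda$ of options yields the allocation $\Lot(\Lambda)$ with
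\[
\Lot(\Lambda)_j=1-\prod_{(p,q)\in\Lambda}(1-q_j).
\]
In particular, $\Lot(\Lambda)\ge q$ coordinatewise for each $(p,q)\in\Lambda$.

A mechanism $\M$ assigns an option $(p(x),q(x))$ with $p(x)\ge0$ to each $x$ in the support of $\D$. It is \emph{buy-$k$ incentive-compatible} if, for every such $x$ and every multiset $\Lambda$ of at most $k$ of its options,
\begin{equation}\label{eq:ic}
x(q(x))-p(x)\ \ge\ x(\Lot(\Lambda))-\sum_{(p,q)\in\Lambda}p.
\end{equation}
Taking $\Lambda=\emptyset$ gives $p(x)\le x([n])$. We write $z^+=\max\{z,0\}$.

\subsection{Benchmarks}

\begin{itemize}
\item $\Rev(\D,\M)=\E_{x\sim\D}[p(x)]$.
\item $\Buy{k}(\D)$ is the supremum of $\Rev(\D,\M)$ over buy-$k$ incentive-compatible $\M$.
\item $\BRev(\D)=\sup_{P\ge0}P\cdot\Pr_{x\sim\D}[x([n])\ge P]$.
\end{itemize}
The suprema defining $\Gamma$ and $\Gadd$ are over distributions with $0<\BRev(\D)<\infty$. All our results also hold for adaptive buyers, for the reason given in~\cite[Appendix A]{AKLS}: adaptivity only adds constraints, and the mechanisms in the lower bounds are deterministic.

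\subsection{Ladders: An Intermediary Object}

The following notion takes the place of the menu gap of~\cite{AKLS}. Unlike the menu gap, it retains the prices.

\begin{definition}
A \emph{$k$-ladder} is a finite sequence $(x_i,p_i,q_i)_{i=1}^N$ of valuations and the options assigned to them by one buy-$k$ incentive-compatible mechanism, such that $p_1>0$ and $p_{i+1}\ge8p_i$ for all $i<N$. Put
\[
V_i=x_i([n]),\qquad g_i=p_i/V_i\in(0,1].
\]
The \emph{weight} of the ladder is $\sum_ig_i$.
\end{definition}

We refer to the options of a ladder by their indices, and write $q_{ij}$ for the $j$-th coordinate of $q_i$.

\subsection{Three Useful Inequalities}

\begin{claim}\label{cl:couple}
For every monotone $x$ and all $q,y\in[0,1]^n$,
\[
x(q)-x(y)\le x([n])\sum_{j}(q_j-y_j)^+.
\]
In particular, $x(q)\le x(y)$ when $q\le y$.
\end{claim}

\begin{proof}
Let $U_1,\dots,U_n$ be independent and uniform in $[0,1]$. The sets $S=\{j:U_j<q_j\}$ and $T=\{j:U_j<y_j\}$ are distributed according to $q$ and $y$. We have $x(S)-x(T)\le0$ if $S\subseteq T$, and $x(S)-x(T)\le x([n])$ always. By a union bound, $\Pr[S\not\subseteq T]\le\sum_j(q_j-y_j)^+$.
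\end{proof}

\begin{claim}\label{cl:down}
In a $k$-ladder, let $\Lambda$ be a multiset of at most $k$ indices smaller than $i$, each appearing at most twice. Let $y=\Lot(\Lambda)$. Then
\[
\tfrac57p_i\le x_i(q_i)-x_i(y)
\qquad\text{and}\qquad
\tfrac57g_i\le\sum_j(q_{ij}-y_j)^+.
\]
\end{claim}

\begin{proof}
The total price of $\Lambda$ is at most $2p_i(8^{-1}+8^{-2}+\cdots)=\frac27p_i$. The first inequality now follows from~\eqref{eq:ic}, and the second from Claim~\ref{cl:couple}.
\end{proof}

\begin{claim}\label{cl:up}
In a $k$-ladder with $k\ge2$, for all $t<i$ and all items $j$,
\[
q_{tj}\,(1-q_{ij})\,\partial_jx_i(q_i)\le p_t.
\]
\end{claim}

\begin{proof}
Apply~\eqref{eq:ic} to $x_i$ and $\Lambda=\{i,t\}$ to get $x_i(\Lot(\Lambda))-x_i(q_i)\le p_t$. The vector $\Lot(\Lambda)$ dominates the one obtained from $q_i$ by adding $q_{tj}(1-q_{ij})$ to coordinate $j$. The claim follows by monotonicity and multilinearity.
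\end{proof}

\section{Bundling Is a Linear Approximation with $O(\sqrt n)$ Tickets}\label{sec:main}

Theorem~\ref{thm:main} follows from two lemmas. The first reduces revenue to ladders at a constant loss, and the second bounds the weight of a ladder.

\begin{lemma}\label{lem:reduce}
Suppose that every $k$-ladder over $n$ items has weight at most $G$. Then every distribution $\D$ of monotone valuations over $n$ items satisfies $\Buy{k}(\D)\le8G\cdot\BRev(\D)$.
\end{lemma}

\begin{lemma}\label{lem:weight}
A $k$-ladder over $n$ items has weight at most $\frac75n$ if $k\ge n$, and at most $\frac75\cdot17n$ if $k\ge25\sqrt n$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine the two lemmas, and note that $8\cdot\frac75<12$ and $8\cdot\frac75\cdot17<200$.
\end{proof}

\subsection{Ladders Bound the Revenue Gap: Proof of Lemma~\ref{lem:reduce}}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
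Fix a buy-$k$ incentive-compatible mechanism $\M$ and $\eta>0$. For $s\in\mathbb{Z}$, let $X_s$ be the set of valuations that pay a price in $[2^s,2^{s+1})$, and let $\pi_s$ be its probability. We consider only those $s$ with $\pi_s>0$.

Let $v_s=\inf_{x\in X_s}x([n])$, which is at least $2^s$. Everyone in $X_s$ accepts the grand bundle at price $v_s$, so $\pi_s\le\BRev(\D)/v_s$. Choose $x_s\in X_s$ with $x_s([n])\le(1+\eta)v_s$. Then
\[
\Rev(\D,\M)\le\sum_s2^{s+1}\pi_s\le2(1+\eta)\,\BRev(\D)\sum_s\frac{p(x_s)}{x_s([n])}.
\]
If $s'\ge s+4$, then $p(x_{s'})\ge8p(x_s)$. Hence any finite set of representatives splits, by the residue of $s$ modulo $4$, into at most four ladders. Every finite partial sum of the last series is therefore at most $4G$, and so is the series. Let $\eta\to0$.
\end{proof}

\subsection{A Sampling Lemma}

Among $h+1$ independent and identically distributed numbers, the last exceeds all the others with probability at most $1/(h+1)$. The next lemma obtains a similar bound for an \emph{arbitrary} sequence with boundedly many values. The sampled positions do not depend on the sequence, so one sample will serve all $n$ items. We set $\max\emptyset=0$.

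\begin{lemma}\label{lem:sample}
Let $h,L,\sigma$ be positive integers and let $N=h2^\sigma$. There is a distribution over pairs $(i,W)$, with $2\le i\le N$ and $W\subseteq[i-1]$, such that $\E|W|\le2h$ and, for every $a\in\{0,1,\dots,L\}^N$,
\[
\Pr\Big[a_i>\max_{t\in W}a_t\Big]\le\frac{4+8L/\sigma}{h}.
\]
\end{lemma}

\begin{proof}
\emph{The distribution.} For $0\le s\le\sigma$, partition $[N]$ into consecutive intervals of length $h2^s$, called $s$-blocks. Choose $s$ uniformly from $\{1,\dots,\sigma\}$, and then choose a uniform $s$-block $B$. Let $B'$ and $B''$ be its left and right halves, and choose $i$ uniformly from $B''$. Put
\[
\lambda=h/|B'|=2^{1-s}\le1,\qquad \rho=1-e^{-\lambda}\in[\lambda/2,\lambda].
\]
Include each $t\in B$ with $t<i$ in $W$ independently with probability $\rho$. Then $\E|W|\le2h$, since $\lambda|B|=2h$.

\emph{The potential.} Fix $a$. For a block $C$ and $1\le\ell\le L+1$, define
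\[
y_\ell(C)=h\cdot\frac{|\{t\in C:a_t\ge\ell\}|}{|C|},
\qquad
\Phi(C)=\sum_{\ell=1}^Le^{-y_\ell(C)}\in[0,L].
\]
Write $\alpha_\ell=e^{-y_\ell(B')/2}$ and $\beta_\ell=e^{-y_\ell(B'')/2}$. Note that $0<\beta_1\le\dots\le\beta_{L+1}=1$. Since $y_\ell(B)$ is the average of $y_\ell(B')$ and $y_\ell(B'')$,
\[
\Delta(B):=\frac{\Phi(B')+\Phi(B'')}2-\Phi(B)=\frac12\sum_{\ell=1}^L(\alpha_\ell-\beta_\ell)^2.
\]
Let $\Phi_s$ be the average of $\Phi$ over all $s$-blocks. The average of $\Delta$ over all $s$-blocks is $\Phi_{s-1}-\Phi_s$. Therefore
\begin{equation}\label{eq:telescope}
\E[\Delta(B)]=\frac{\Phi_0-\Phi_\sigma}{\sigma}\le\frac L\sigma.
\end{equation}

\emph{The probability in one block.} Condition on $B$, and let $\mathcal{E}$ be the event $a_i>\max_{t\in W}a_t$. It cannot occur if $a_i=0$. For $\ell\ge1$, let $r_\ell$ be the number of $t\in B''$ with $a_t=\ell$, so that $e^{-\lambda r_\ell}=\beta_\ell^2/\beta_{\ell+1}^2$.

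Suppose that $i$ is the $r$-th of these $r_\ell$ indices. For $\mathcal{E}$ to occur, $W$ must miss the previous $r-1$ of them, and it must miss every $t\in B'$ with $a_t\ge\ell$. This has probability $e^{-\lambda(r-1)}\alpha_\ell^2$. Summing over $r$ and $\ell$, and using $\rho|B''|\ge h/2$, gives
\[
\Pr[\mathcal{E}\mid B]\le\frac1{|B''|}\sum_{\ell=1}^L\alpha_\ell^2\,\frac{1-e^{-\lambda r_\ell}}{\rho}
\le\frac2h\sum_{\ell=1}^L\alpha_\ell^2\Big(1-\frac{\beta_\ell^2}{\beta_{\ell+1}^2}\Big).
\]
The last bracket lies in $[0,1]$, and $\alpha_\ell^2\le2(\alpha_\ell-\beta_\ell)^2+2\beta_\ell^2\le2(\alpha_\ell-\beta_\ell)^2+2\beta_{\ell+1}^2$. Hence
\[
\sum_{\ell=1}^L\alpha_\ell^2\Big(1-\frac{\beta_\ell^2}{\beta_{\ell+1}^2}\Big)
\le2\sum_{\ell=1}^L(\alpha_\ell-\beta_\ell)^2+2\sum_{\ell=1}^L(\beta_{\ell+1}^2-\beta_\ell^2)
\le4\Delta(B)+2.
\]
So $\Pr[\mathcal{E}\mid B]\le(4+8\Delta(B))/h$, and~\eqref{eq:telescope} completes the proof.
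\end{proof}

\subsection{Ladders Have Linear Weight: Proof of Lemma~\ref{lem:weight}}

We first discretize probabilities, in such a way that buying an option twice makes up for the rounding. For an integer $b\ge1$, define
\[
\tau_\ell=1-\exp(-2^{\ell-1-b})\qquad(1\le\ell\le2b).
\]
For $z\in[0,1]$, let $\lev(z)\in\{0,\dots,2b\}$ be the number of $\ell$ with $\tau_\ell\le z$.

\begin{claim}\label{cl:levels}
If $\lev(z)=0$, then $z\le2^{-b}$. If $\lev(z')\ge\lev(z)$, then $z\le1-(1-z')^2+2^{-b}$.
\end{claim}

\begin{proof}
Let $\ell=\lev(z)$. If $\ell=0$, then $z<\tau_1\le2^{-b}$, which gives both statements. If $0<\ell<2b$, then
\[
z<\tau_{\ell+1}=1-(1-\tau_\ell)^2\le1-(1-z')^2.
\]
If $\ell=2b$, then $(1-z')^2\le1-\tau_{2b}=\exp(-2^{b-1})\le2^{-b}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weight}]
As in~\cite{AKLS}, we track the coordinatewise maximum of the allocations. Let $m_{0j}=0$ and $m_{ij}=\max_{t\le i}q_{tj}$, and put
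\[
\nu_i=\sum_j(q_{ij}-m_{i-1,j})^+=\sum_j(m_{ij}-m_{i-1,j}).
\]
By telescoping, $\sum_i\nu_i\le n$.

Suppose first that $k\ge n$. For $i\ge2$, choose for each item $j$ an index $t<i$ with $q_{tj}=m_{i-1,j}$, and let $\Lambda$ contain each chosen index once. For $i=1$, let $\Lambda=\emptyset$. Claim~\ref{cl:down} gives $\frac57g_i\le\nu_i$, so the weight is at most $\frac75n$.

Now suppose that $25\sqrt n\le k<n$, which forces $\sqrt n>25$. Let $e_i=(\frac57g_i-\nu_i)^+\in[0,1]$. We will show that, for every $\delta\in(0,1)$,
\begin{equation}\label{eq:count}
|\{i:e_i>\delta\}|\le\frac{8n}{\sqrt\delta}.
\end{equation}
This suffices, because then
\[
\tfrac57\sum_ig_i\le\sum_i\nu_i+\int_0^1|\{i:e_i>\delta\}|\,d\delta\le n+16n.
\]

To prove~\eqref{eq:count}, set
\[
b=\lceil\log_2(n/\delta)\rceil,\qquad L=2b,\qquad \sigma=\lceil b/2\rceil,\qquad h=\lceil3\sqrt n\rceil.
\]
Then $n2^{-b}\le\delta$ and $L/\sigma\le4$. Also $h2^\sigma\le4\sqrt n\cdot2\sqrt{n/\delta}=8n/\sqrt\delta$.

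If~\eqref{eq:count} fails, we can select $h2^\sigma$ indices with $e_i>\delta$. Apply Lemma~\ref{lem:sample} to these indices, taken in increasing order. It produces a random selected index $i$ and a random set $W$ of smaller indices. Let
\[
J=\Big\{j\in[n]:\lev(q_{ij})>\max_{t\in W}\lev(q_{tj})\Big\}.
\]
By the lemma, each item belongs to $J$ with probability at most $36/h$. Therefore
\[
\E\big[2|W|+|J|\big]\le4h+\frac{36n}h\le24\sqrt n+4\le k.
\]
Fix an outcome with $2|W|+|J|\le k$.

Form $\Lambda$ as follows. Take two copies of each index in $W$. Then, for each $j\in J$, choose an index $t<i$ of the whole ladder with $q_{tj}=m_{i-1,j}$, and add it unless it is already present. The multiset $\Lambda$ satisfies the hypotheses of Claim~\ref{cl:down}. Let $y=\Lot(\Lambda)$.
\begin{itemize}
\item If $j\in J$, then $y_j\ge m_{i-1,j}$. These items contribute at most $\nu_i$ in total to $\sum_j(q_{ij}-y_j)^+$.
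\item If $j\notin J$, then either $\lev(q_{ij})=0$, or some $t\in W$ has $\lev(q_{tj})\ge\lev(q_{ij})$. In the second case $y_j\ge1-(1-q_{tj})^2$. In both cases, Claim~\ref{cl:levels} gives $(q_{ij}-y_j)^+\le2^{-b}$.
\end{itemize}
Claim~\ref{cl:down} now yields $\frac57g_i\le\nu_i+n2^{-b}\le\nu_i+\delta$. This contradicts $e_i>\delta$.
\end{proof}

\section{Two Tickets Give a Finite Gap: Proof of Theorem~\ref{thm:all}}\label{sec:few}

We pass from ladders to cover-free sequences, and then from cover-free sequences to distributions. After that we estimate $F(n,k)$ and assemble the proofs.

\subsection{Part 1: From Ladders to Cover-Free Sequences}

\begin{lemma}\label{lem:two}
For $n,k\ge2$, every $k$-ladder over $n$ items has weight at most $F(n,k)+O(n^2\log n)$.
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1)$, and put
\[
\varepsilon=\frac\delta{2n}<\frac12,\qquad w=\big\lceil\log_8\big(7n\,\varepsilon^{-(n+1)}\big)\big\rceil.
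\]
For each index $i$, partition the items into
\[
A_i=\{j:q_{ij}\ge1-\varepsilon\},\qquad R_i=\{j:\varepsilon<q_{ij}<1-\varepsilon\},\qquad Z_i=\{j:q_{ij}\le\varepsilon\}.
\]
For each item $j$, let $t_j$ be the first index $t$ with $q_{tj}>\varepsilon$, if there is one. We set aside two kinds of indices.
\begin{itemize}
\item Call $i$ \emph{early} if $t_j\le i<t_j+w$ for some $j$. At most $nw$ indices are early.
\item Call $i$ \emph{uncovered} if $A_i$ is not contained in the union of at most $k$ sets $A_t$ with $t<i$, where the empty union is allowed. The sets $A_i$ at uncovered indices form a $k$-cover-free sequence, so at most $F(n,k)$ indices are uncovered.
\end{itemize}
We show that every other index $i$ has $g_i\le\delta$.

Let $j\in R_i$. Then $t_j\le i$. Since $i$ is not early, $t_j\le i-w$, and so $p_{t_j}\le8^{-w}p_i$. Claim~\ref{cl:up} gives
\[
\partial_jx_i(q_i)\le\varepsilon^{-2}8^{-w}p_i.
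\]
This derivative equals $\E[x_i(T\cup\{j\})-x_i(T)]$, where $T\subseteq[n]\setminus\{j\}$ is drawn according to the other coordinates of $q_i$. The quantity inside the expectation is nonnegative.

Consider any $S$ with $A_i\subseteq S\subseteq(A_i\cup R_i)\setminus\{j\}$. On each of the other $n-1$ items, $T$ agrees with $S$ with probability at least $\varepsilon$. Thus $\Pr[T=S]\ge\varepsilon^{n-1}$, and
\[
x_i(S\cup\{j\})-x_i(S)\le\varepsilon^{-(n+1)}8^{-w}p_i\le\frac{p_i}{7n}.
\]
Adding the items of $R_i$ to $A_i$ one at a time, we obtain
\begin{equation}\label{eq:fractional}
x_i(A_i\cup R_i)-x_i(A_i)\le p_i/7.
\end{equation}

Since $i$ is not uncovered, there is a set $\Lambda$ of at most $k$ smaller indices with $A_i\subseteq\bigcup_{t\in\Lambda}A_t$. The allocation $y=\Lot(\Lambda)$ has $y_j\ge1-\varepsilon$ for all $j\in A_i$. By Claim~\ref{cl:couple},
\[
x_i(q_i)-x_i(A_i\cup R_i)\le\varepsilon|Z_i|V_i,\qquad x_i(A_i)-x_i(y)\le\varepsilon|A_i|V_i.
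\]
Add these two inequalities to~\eqref{eq:fractional} and apply Claim~\ref{cl:down}. The result is $\frac57p_i\le\frac17p_i+n\varepsilon V_i$. Hence $g_i\le\frac74n\varepsilon\le\delta$, as required.

We have shown that $|\{i:g_i>\delta\}|\le F(n,k)+nw$, where $w=O(n\log(2n/\delta))$. Integrating over $\delta\in(0,1)$ proves the lemma.
\end{proof}

\subsection{Part 2: From Cover-Free Sequences to Distributions}

The next lemma is the construction of~\cite{AKLS}, which follows~\cite{HN19}, stated for sequences and for both classes of valuations.

\begin{lemma}\label{lem:lower}
Let $A_1,\dots,A_N\subseteq[n]$ be a $k$-cover-free sequence of sets of size at most $a$. Then $\Gamma(n,k)\ge N$ and $\Gadd(n,k)\ge N/a$.
\end{lemma}

\begin{proof}
Let $K\ge2$. The buyer has valuation $x_i$ with probability $K^{-i}$ for $i\in[N]$, and the zero valuation otherwise. We take
\[
x_i(S)=K^i\cdot\mathbf{1}[A_i\subseteq S]\ \text{ in the monotone case},\qquad
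x_i(S)=K^i\,|A_i\cap S|\ \text{ in the additive case}.
\]
Assign to $x_i$ the set $A_i$ at price $K^i$, and assign the empty set at price zero to the zero valuation.

The utility of $x_i$ is $x_i([n])-K^i$. A multiset containing an option $t\ge i$ costs at least $K^i$, so it gives no greater utility. A multiset of at most $k$ options with smaller indices misses an item of $A_i$, so its value is at most $x_i([n])-K^i$. The mechanism is therefore buy-$k$ incentive-compatible, and its revenue is $N$.

Let $a'=1$ in the monotone case and $a'=a$ in the additive case, so that $x_i([n])\le a'K^i$. If $i$ is the smallest index of a buyer who accepts a given positive bundle price, that price earns at most $a'K^i\sum_{t\ge i}K^{-t}\le a'K/(K-1)$. Let $K\to\infty$.
\end{proof}

\subsection{Part 3: The Length of Cover-Free Sequences}

The upper bound below uses the standard idea of assigning to each set a small subset that identifies it~\cite{EFF,Furedi}. The lower bounds are the usual random construction and the polynomial construction of~\cite{KS}. We include the proofs for completeness.

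\begin{lemma}\label{lem:F}
Let $k\ge2$.
\begin{enumerate}
\item[(i)] If $d=\big\lceil n/\lfloor k^2/4\rfloor\big\rceil$, then $F(n,k)\le k/2+\sum_{s=1}^d\binom ns$.
\item[(ii)] $F(n,k)\ge\exp\big(n/(e(k+1)^2)\big)-1$.
\item[(iii)] If $r\le\sqrt n$ is prime, there is a $k$-cover-free sequence of $r^{\lceil r/k\rceil}$ sets of size $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $u=\lfloor k/2\rfloor$ and $v=\lceil k/2\rceil$, so that $uv=\lfloor k^2/4\rfloor$. Scan a $k$-cover-free sequence in order, maintaining a set $U$ that is initially empty. If $|A_i\setminus U|>n/u$, mark $i$ and add the items of $A_i$ to $U$. Fewer than $u$ indices are marked.

If $i$ is not marked, split $A_i\setminus U$ into at most $v$ nonempty parts of size at most $d$. Some part lies in no earlier set. Otherwise the earlier marked sets and at most $v$ further earlier sets would cover $A_i$. Assign such a part to $i$. Distinct indices receive distinct parts, which proves the bound.

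(ii) Put each item in each of $N$ sets independently with probability $1/(k+1)$. A given set is covered by a given collection of at most $k$ others with probability at most $\exp(-n/(e(k+1)))$. There are at most $N^{k+1}$ choices of a set and a collection of earlier sets. By a union bound, a $k$-cover-free sequence of length $N$ exists whenever $N<\exp(n/(e(k+1)^2))$.

(iii) Identify $r^2$ of the items with $\mathbb{F}_r^2$. Take the graphs of all polynomials of degree at most $c=\lceil r/k\rceil-1$, in any order. Two of them share at most $c$ points, and $kc<r$.
\end{proof}

\subsection{Part 4: Completing the Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The upper bound on $\Gamma$ follows from Lemmas~\ref{lem:reduce} and~\ref{lem:two}. The lower bounds follow from Lemma~\ref{lem:lower} with $a=n$. Finally, $\Gadd\le\Gamma$ because additive valuations are monotone.
\end{proof}

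\begin{proof}[Proof of Corollary~\ref{cor:main}]
(a) The upper bound is Theorem~\ref{thm:main}. The $n$ singletons are $k$-cover-free for every $k$, so Lemma~\ref{lem:lower} gives $\Gadd(n,k)\ge n$.

(b) The lower bound follows from Theorem~\ref{thm:all}, Lemma~\ref{lem:F}(ii) and $F(n,k)\ge2$. For the upper bound, the assumption $k\le25\sqrt n$ implies $d=O(n/k^2)$ in Lemma~\ref{lem:F}(i). Hence
\[
\sum_{s=1}^d\binom ns\le(en/d)^d\le(ek^2/4)^d=\exp(O(n\log k/k^2)).
\]
The function $(\log k)/k^2$ decreases for $k\ge2$, so $n\log k/k^2=\Omega(\log n)$ in this range. The terms $k/2$ and $O(n^2\log n)$ are therefore absorbed.

(c) If $k=\Omega(\sqrt n)$, parts (a) and (b) give a polynomial bound. Conversely, for $n\ge4$, Bertrand's postulate provides a prime $r\in[\sqrt n/2,\sqrt n]$. Lemmas~\ref{lem:lower} and~\ref{lem:F}(iii) then give
\[
\Gadd(n,k)\ge r^{\lceil r/k\rceil-1}\ge\big(\sqrt n/2\big)^{\sqrt n/(2k)-1}.
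\]
This is superpolynomial along any sequence on which $k/\sqrt n\to0$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The gap between buy-$k$ mechanisms and bundling becomes finite at $k=2$. It becomes polynomial at $k=\Theta(\sqrt n)$, and a further constant factor in $k$ brings it down to $\Theta(n)$, below which it never falls. Several questions remain.

\begin{itemize}
\item We have not optimized constants. Is $\Gamma(n,n)$ exactly $n$?
\item Is $\Gamma(n,k)=\Theta(F(n,k))$ for all $k\ge2$? Our results give this for $k\ge25\sqrt n$. They also give it for $2\le k\le\sqrt n/10$, where Lemma~\ref{lem:F}(iii) shows $F(n,k)=\Omega(n^{5/2})$.
\item The exponents in Corollary~\ref{cor:main}(b) differ by a factor of $\log k$. By Theorem~\ref{thm:all}, closing this gap amounts to estimating $F(n,k)$, the ordered version of the open problem on cover-free families.
\item For non-additive valuations, our upper bounds use the assumption of~\cite{AKLS} that a lottery allocates items independently. What is the gap when lotteries may correlate the items?
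\end{itemize}

\end{document}
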